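\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\lr{\leftrightarrow}
\def\nlr{\nleftrightarrow}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}

\title[A short reduction of $\theta(p_c)=0$]{A short reduction of the
$\theta(p_c)=0$ problem to the Kozma--Nitzan inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kozma and Nitzan that the weakest
form of their connection inequality implies $\theta(p_c)=0$ on $\ZZ^d$ for
all $d\ge 2$. A maximum principle replaces the steering constructions of
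earlier proofs, and independent corridors replace the stopping times.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$ and declare each edge of $\ZZ^d$ open with probability $p$,
independently of the others (notation is collected in \S\ref{sec:prelim}, and
\cite{Gri} is a general reference). Put
\[
\theta(p)\coloneqq\PP_p(0\lr\infty),\qquad
p_c\coloneqq\inf\{p:\theta(p)>0\}.
\]
Is $\theta(p_c)=0$? For $d=2$ this goes back to Harris \cite{H60} and Kesten
\cite{K80}, and the lace expansion gives it for $d\ge 11$ \cite{HS,FvdH}. The
remaining dimensions were settled only this year, through a reduction found
by Kozma and Nitzan \cite[theorem 6]{KN}. They showed that the following
statement, which is their conjecture 3, suffices.

\begin{conj}\label{conj:glue}
To each $\eps>0$ there corresponds a $\gamma>0$ such that the following holds
for independent percolation on any finite graph, with any edge probabilities.
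If $o,b$ are vertices and $A$ is a set of vertices with
\[
\PP(o\lr A)>1-\gamma\qquad\text{and}\qquad
\PP(a\lr b)>1-\gamma\quad\forall a\in A,
\]
then $\PP(o\lr b)>1-\eps$.
\end{conj}

This is now a theorem. We keep the old name because here it serves as a
hypothesis. Let us list the work closest to ours.

\begin{enumerate}
\item The reduction in \cite[\S 4]{KN} is a dynamic renormalisation in the
tradition of \cite{BGN,GM}. Its main lemma extends a connection from a box to
a target, using seeds and a local uniqueness estimate. Two steering
constructions then lead the connection along a corridor. The exploration
reveals each corridor up to a stopping time, and the Aizenman--Grimmett
theorem \cite{AG} finishes the argument for $d\ge3$.

\item Conjecture \ref{conj:glue} was proved by AI systems
\cite{Led,BouR,OAI}, in the stronger form
\begin{equation}\label{eq:strong}
\PP(o\lr A,\,o\lr b)\ge\PP(o\lr A)\min_{a\in A}\PP(a\lr b).
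\end{equation}
See \cite{BR,Gou,Jor} for later proofs of this inequality.

\item The simplest reduction that we know of is in \cite[\S\S 3--6]{OAI}. It
treats bond and site percolation on $\ZZ^3$ and starts from
\eqref{eq:strong}, under which the losses of successive steps just add up. It
avoids uniqueness, stopping times and \cite{AG}, and it steers from one cube
to the next by thirteen explicit moves. The companion paper \cite{OAI2} treats
bond percolation on all quasi-transitive graphs with $p_c<1$.
\end{enumerate}

In this paper we prove the reduction as Kozma and Nitzan stated it, from
conjecture \ref{conj:glue} alone and for all $d\ge 2$ at once. We use nothing
else beyond the Harris inequality, the zero-one law and the Peierls argument.
The proof is short for two reasons.

The first is that no route has to be constructed. In any connected open
domain, the set of points from which a target is easily reached must be the
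whole domain, since otherwise its boundary could be touched from inside by a
ball (lemma \ref{lem:max}). The touching ball is borrowed from Hopf's proof of
the strong maximum principle \cite{Hopf}.

The second concerns the main difficulty with conjecture \ref{conj:glue}: each
use of it turns a small error $\delta$ into a larger error $\eps$, and an
infinite construction must turn $\eps$ back into $\delta$. Since domains of
any shape are now available, we can join neighbouring cubes by $k$ disjoint
corridors and use the old device of independent trials (lemma
\ref{lem:step}). The cubes are then revealed whole, one at a time.

These two steps are the contribution of the paper. The rest is adapted from
earlier work. Lemma \ref{lem:boxes} is a streamlined version of \cite[lemma
10]{KN}, in which, as in \cite{OAI}, we condition on all interior edges and do
not use uniqueness. The invariant of the exploration, a high conditional
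probability of reaching the middle of the next cube, comes from \cite{KN}.
Finishing by lowering $p$ and counting contours follows \cite{OAI}.

In \S\ref{sec:prelim} we fix notation and recall one classical estimate. The
theorem is stated and proved in \S\ref{sec:theta}, and \S\ref{sec:misc} has
two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A \emph{percolation measure} is the law of a random set of edges, called open,
which contains each edge independently with its own probability. It is
\emph{finite} if only finitely many of these probabilities are nonzero. For
sets of vertices $S$ and $T$ we write $S\lr T$ if an open path, possibly of
length zero, joins them. Conjecture \ref{conj:glue} extends to finite sets $S$
and $T$ in place of $o$ and $b$: join a new vertex $o$ to all of $S$, and a
new vertex $b$ to all of $T$, by edges of probability $1$.

From now on we fix $d\ge2$ and a $p\in(0,1)$ with $\theta(p)>0$. We let
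$\omega$ be the set of open edges of $p$-percolation on $\ZZ^d$, and use $\PP$
and $\EE$ for its law. Distances are in the supremum norm unless stated
otherwise. We put
\[
\Lambda_m(x)\coloneqq(x+[-m,m]^d)\cap\ZZ^d,\qquad
\Lambda_m\coloneqq\Lambda_m(0).
\]
For $U\subset\RR^d$ we write $nU=\{nu:u\in U\}$. The numbers $m$ and $n$ are
always positive integers.

A subset of $\RR^d$, when used as a set of vertices, stands for its integer
points. An edge \emph{lies in} $U$ if its midpoint does, so disjoint sets
contain disjoint sets of edges. Let $\omega_U$ be the set of edges of $\omega$
that lie in $U$. For a bounded $U$ and a finite set of edges $\eta$ define
\[
\mu_U^\eta\coloneqq\text{the law of }\eta\cup\omega_U,\qquad
\mu_U\coloneqq\mu_U^\emptyset.
\]
These are finite percolation measures, and their connection probabilities
increase with $U$ and with $\eta$.

\subsection{The square root trick}

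As in \cite{KN}, a \emph{quarter face} is one of the $d2^d$ images of
$\{1\}\times[0,1]^{d-1}$ under permutations and sign changes of the
coordinates. The quarter faces cover the boundary of $[-1,1]^d$.

\begin{lem}\label{lem:sqrt}
Let $\delta>0$. If $m$ is large enough then for every integer $\ell>m$ and
every quarter face $F$,
\[
\mu_{[-\ell,\ell]^d}(\Lambda_m\lr\ell F)>1-\delta.
\]
\end{lem}

\begin{proof}
The events $\{\Lambda_m\nlr\ell F\}$ have equal probabilities by symmetry.
They are decreasing, hence positively correlated by the Harris inequality
\cite{H60}. If all of them occur in $\omega_{[-\ell,\ell]^d}$ then
$\Lambda_m\nlr\infty$ in $\omega$. Therefore
\[
\mu_{[-\ell,\ell]^d}(\Lambda_m\nlr\ell F)^{d2^d}\le\PP(\Lambda_m\nlr\infty).
\]
As $m\to\infty$ the right-hand side tends to the probability that there is no
infinite cluster. This is $0$ by the zero-one law, because $\theta(p)>0$.
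\end{proof}

\section{\texorpdfstring{$\theta(p_c)$}{theta(pc)}}\label{sec:theta}

\begin{thm}\label{thm:main}
Conjecture \ref{conj:glue} implies that $\theta(p_c)=0$ on $\ZZ^d$ for every
$d\ge2$. More precisely, it implies that whenever $p\in(0,1)$ and
$\theta(p)>0$, there are $p'<p$ and $n$ such that $p'$-percolation on
$\ZZ^2\times[-n,n]^{d-2}$ has an infinite cluster with positive probability.
\end{thm}

The first assertion follows from the second, since $0<p_c<1$ \cite[theorem
1.10]{Gri} and there is no infinite cluster below $p_c$. We assume conjecture
\ref{conj:glue} throughout this section.

A single vertex is isolated with probability $(1-p)^{2d}$, so only large boxes
can be connected with probability close to $1$. Hence we first transfer the
conjecture from vertices to boxes. It is important that $\delta$ below does
not depend on the size of the boxes.

\begin{lem}\label{lem:boxes}
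For every $\eps\in(0,1)$ there is a $\delta\in(0,\eps)$, and then for every
$m$ an $R$, with the following property. Let $\mu$ be a finite percolation
measure on $\ZZ^d$ and let $B,T\subset\ZZ^d$ be finite. Suppose that for every
vertex $x$ within distance $R$ of $B$, all edges at $x$ have probability $p$
and
\begin{equation}\label{eq:near}
\mu(\Lambda_m(x)\lr T)>1-\delta.
\end{equation}
Then for every $o\in\ZZ^d$,
\[
\mu(\Lambda_m(o)\lr B)>1-\delta\quad\implies\quad
\mu(\Lambda_m(o)\lr T)>1-\eps.
\]
\end{lem}

\begin{proof}
Let $\gamma<1$ be given by conjecture \ref{conj:glue} for $\eps/2$, and put
$\delta\coloneqq(\eps\gamma^2/10)^2$. Given $m$, partition $\ZZ^d$ into the
\emph{tiles} $\Lambda_m(x)$, $x\in(2m+1)\ZZ^d$. A tile is a \emph{seed} if all
edges between its vertices are open. Let $s>0$ be the probability of this
under $\PP$, and put
\[
N\coloneqq\Big\lceil\frac1{s\sqrt\delta}\Big\rceil,\quad
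\kappa\coloneqq(1-p)^{2dN|\Lambda_m|},\quad
J\coloneqq\Big\lceil\frac1{\kappa\delta}\Big\rceil,\quad
R\coloneqq(2m+1)(J+2).
\]
Let $V_0$ be the union of the tiles that meet $B$, and let $V_j$ be the union
of $V_{j-1}$ and the tiles adjacent to it. Write $S=\Lambda_m(o)$ and assume
$\mu(S\lr B)>1-\delta$. If $o$ is within distance $R$ of $B$ then
\eqref{eq:near} already gives the conclusion. So we may assume that it is not,
and then $S\cap V_J=\emptyset$.

\smallskip
\textit{Step I.} We show that $S$ reaches many tiles. The events
$\{S\lr V_j,\,S\nlr V_{j-1}\}$, $1\le j\le J$, are disjoint, so we can fix a
$j$ with
\begin{equation}\label{eq:shell}
\mu(S\lr V_j,\,S\nlr V_{j-1})\le\kappa\delta.
\end{equation}
Call an edge \emph{inner} if both its ends are in $V_j$, and let $\xi$ be the
configuration on the inner edges. Let $X$ be the set of tiles of $V_j$ that
are connected to $S$ without using inner edges. It is independent of $\xi$.

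Suppose $0<|X|<N$. With conditional probability at least $\kappa$, all inner
edges touching a tile of $X$ are closed. In that case no open path from $S$
uses an inner edge. As all edges touching $V_{j-1}$ are inner, the event in
\eqref{eq:shell} then occurs. Hence $\mu(0<|X|<N)\le\delta$. Also,
$X=\emptyset$ implies $S\nlr B$. Together,
\begin{equation}\label{eq:many}
\mu(|X|<N)\le2\delta.
\end{equation}

\textit{Step II.} We apply the conjecture conditionally on $\xi$. Call a tile
$\Lambda\subset V_j$ \emph{weak} if $\mu(\Lambda\nlr T\,|\,\xi)\ge\gamma$. By
\eqref{eq:near} and Markov's inequality this has probability at most
$\delta/\gamma$. The event $\{\Lambda\lr T\}$ does not depend on the edges
between vertices of $\Lambda$, so neither does weakness. Thus $\Lambda$ is a
weak seed with probability at most $s\delta/\gamma$.

Let $A=A(\xi)$ be the union of the seeds in $V_j$ that are not weak. Since a
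seed is connected,
\begin{equation}\label{eq:A}
\mu(a\lr T\,|\,\xi)>1-\gamma\qquad\forall a\in A.
\end{equation}
Condition on $X$ and, if $|X|\ge N$, pick $N$ of its tiles. If one of them is
a seed and none is a weak seed, then $S\lr A$. By \eqref{eq:many} and
$1/\sqrt\delta\le Ns\le2/\sqrt\delta$ we get
\[
\mu(S\nlr A)\le2\delta+(1-s)^N+\frac{Ns\delta}{\gamma}
\le2\delta+e^{-1/\sqrt\delta}+\frac{2\sqrt\delta}{\gamma}
\le\frac{5\sqrt\delta}{\gamma}=\frac{\eps\gamma}2.
\]
By Markov's inequality, $\mu(S\lr A\,|\,\xi)>1-\gamma$ outside a set of $\xi$
of probability at most $\eps/2$. For $\xi$ outside this set, \eqref{eq:A}
allows us to apply conjecture \ref{conj:glue} to the finite percolation
measure $\mu(\,\cdot\,|\,\xi)$, which gives $\mu(S\nlr T\,|\,\xi)<\eps/2$.
Averaging over $\xi$ proves the lemma.
\end{proof}

Next comes the maximum principle. It says that a large box can be connected to
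any macroscopic target inside any macroscopic domain.

\begin{lem}\label{lem:max}
Let $U\subset\RR^d$ be bounded, open and connected, and let $T\subset U$ be
open and nonempty. Call a set $K\subset U$ \emph{good} if for every $\eps>0$
there is an $m$ such that, for all large $n$,
\begin{equation}\label{eq:good}
\mu_{nU}(\Lambda_m(x)\lr nT)>1-\eps\qquad\forall x\in nK\cap\ZZ^d.
\end{equation}
Then every compact subset of $U$ is good.
\end{lem}

\begin{proof}
Increasing $m$ preserves \eqref{eq:good}, so finite unions of good sets are
good. Let $W$ be the union of all good open sets. Then every compact subset of
$W$ is good, and $T\subset W$. Assume for contradiction that $W\ne U$.

Since $U$ is connected, $W$ has a boundary point in $U$. Take $y\in W$ near
such a point, and let $z$ be a point of $\RR^d\setminus W$ closest to $y$ in
the Euclidean norm. If $y$ is near enough then $z\in U$. Let $F$ be a quarter
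face containing $(y-z)/\|y-z\|_\infty$. Every $f\in F$ satisfies
$\langle f,y-z\rangle\ge\|y-z\|_\infty$, so for $t>0$,
\[
\|z+tf-y\|_2^2\le\|z-y\|_2^2-2t\|y-z\|_\infty+dt^2.
\]
Hence for small $t$ all of $z+tF$ is closer to $y$ than $z$ is, and so lies in
$W$. Fix $t>0$ and then $\rho>0$ so small that
\[
K\coloneqq z+tF+[-2\rho,2\rho]^d\subset W,\qquad
z+[-t-\rho,t+\rho]^d\subset U.
\]
The set $K$ is compact, hence good. We claim that
$Z\coloneqq z+(-\rho,\rho)^d$ is good too, which contradicts $z\notin W$.

Given $\eps\in(0,1)$, take $\delta$ from lemma \ref{lem:boxes}. Take $m$ large
enough for lemma \ref{lem:sqrt}, and also for \eqref{eq:good} to hold on $K$
with $\delta$ in place of $\eps$. Then take $R$ from lemma \ref{lem:boxes}.
Let $n$ be large, and in particular such that
$\ell\coloneqq\lfloor tn\rfloor>m$ and $\rho n\ge R+2$. For a vertex $o\in nZ$
put $B\coloneqq o+\ell F$. Since $o+[-\ell,\ell]^d\subset nU$, lemma
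\ref{lem:sqrt} gives
\[
\mu_{nU}(\Lambda_m(o)\lr B)>1-\delta.
\]
Every point within distance $R+1$ of $B$ lies in $nK\subset nU$. So lemma
\ref{lem:boxes} applies to $\mu_{nU}$, $B$ and $nT$, and gives
$\mu_{nU}(\Lambda_m(o)\lr nT)>1-\eps$, as claimed.
\end{proof}

We turn to the renormalisation. Identify $\ZZ^2$ with
$\ZZ^2\times\{0\}^{d-2}$, and attach to each \emph{site} $v\in\ZZ^2$ a cube
and its middle,
\[
Q_v\coloneqq v+[-\tfrac12,\tfrac12)^d,\qquad
M_v\coloneqq v+(-\tfrac14,\tfrac14)^d.
\]
The cubes are disjoint. In the next definition, think of $\eta$ as the set of
open edges found so far.

\begin{defn*}
Given $\delta$, $m$ and $n$, a site $v$ is \emph{ready} for a finite set of
edges $\eta$ if
\[
\mu^\eta_{nQ_v}(\Lambda_m\lr nM_v)>1-\delta.
\]
\end{defn*}

A ready site stays ready when $\eta$ grows. The following lemma shows that
readiness spreads, with no deterioration of $\delta$.

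\begin{lem}\label{lem:step}
For every $\eps\in(0,1)$ one can choose $\delta\in(0,1)$, $m$ and $n$ so that
the following holds. Let $v$ and $w$ be neighbouring sites. If $v$ is ready
for $\eta$ and no edge of $\eta$ lies in $nQ_v$, then
\[
\PP(w\text{ is not ready for }\eta\cup\omega_{nQ_v})\le2\eps.
\]
\end{lem}

\begin{proof}
Take $\delta$ from lemma \ref{lem:boxes}, and then $k$ with $2^{-k}<\delta$.
Let $C_1,\dotsc,C_k\subset Q_v\cup Q_w$ be disjoint open boxes, each meeting
both $M_v$ and $M_w$. For $v=0$ and $w=(1,0)$ we take
\[
C_i=(0,1)\times\Big(\frac{i-1}{4k},\frac i{4k}\Big)^{d-1},
\]
and for other pairs we rotate and translate. For each $i$, apply lemma
\ref{lem:max} to the domain $C_i\cup\operatorname{int}Q_v$, the target
$C_i\cap M_w$ and the compact set $K=v+[-\frac13,\frac13]^d$. We get an $m$
such that for all large $n$,
\begin{equation}\label{eq:corridor}
\mu_{n(Q_v\cup C_i)}(\Lambda_m(x)\lr nM_w)>1-\delta
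\qquad\forall x\in nK\cap\ZZ^d.
\end{equation}
Up to translation there are only $4k$ triples $(v,w,i)$, so the same $m$ and
$n$ serve for all. Take $R$ from lemma \ref{lem:boxes} and fix such an $n$
with $n\ge12(R+1)$. Then $nK$ contains all points within distance $R+1$ of
$nM_v$.

Let $\nu_i\coloneqq\mu^\eta_{n(Q_v\cup C_i)}$. This measure gives probability
$p$ to the edges in $nQ_v$, and by monotonicity it satisfies
\eqref{eq:corridor}. Since $v$ is ready, it also satisfies
$\nu_i(\Lambda_m\lr nM_v)>1-\delta$. So lemma \ref{lem:boxes} gives
\begin{equation}\label{eq:one}
\nu_i(\Lambda_m\nlr nM_w)<\eps.
\end{equation}
Now put $\eta'\coloneqq\eta\cup\omega_{nQ_v}$ and
\[
f_i\coloneqq\mu^{\eta'}_{n(C_i\setminus Q_v)}(\Lambda_m\nlr nM_w).
\]
Then \eqref{eq:one} says that $\EE f_i<\eps$. The sets $C_i\setminus Q_v$ are
disjoint subsets of $Q_w$, so for a given $\eta'$ they offer $k$ independent
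chances to reach $nM_w$. With the inequality of arithmetic and geometric
means, this gives
\[
\mu^{\eta'}_{nQ_w}(\Lambda_m\nlr nM_w)\le\prod_{i=1}^kf_i
\le\Big(\frac1k\sum_{i=1}^kf_i\Big)^k.
\]
By Markov's inequality the average of the $f_i$ exceeds $\frac12$ with
probability at most $2\eps$. When it does not, the right-hand side is at most
$2^{-k}<\delta$ and $w$ is ready for $\eta'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $\delta$, $m$ and $n$ from lemma \ref{lem:step} with $\eps=10^{-5}$.
Choose $p'\in(0,p)$ with $dn^d(p-p')\le\eps$. Each cube $nQ_v$ contains $dn^d$
edges, so $p$-percolation and $p'$-percolation on it differ by at most $\eps$
in total variation.

We explore $p'$-percolation, with readiness still defined using $p$. Start
with $\eta=\emptyset$. As long as some unexamined site is ready for $\eta$,
take the first such site $v$ in a fixed enumeration of $\ZZ^2$ and
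\emph{examine} it: reveal the edges in $nQ_v$ and add the open ones to $\eta$.
The site $0$ is ready at the start, because $0\in\Lambda_m\cap nM_0$.

Say that $v$ \emph{fails} if, just after it is examined, one of its four
neighbours is not ready. Before $v$ is examined no edge in $nQ_v$ has been
revealed. So by lemma \ref{lem:step} and the choice of $p'$, its conditional
probability of failing, given the past, is at most $8\eps+\eps<10^{-4}$. For a
fixed finite $Y\subset\ZZ^2$, conditioning on the past at the successive times
when a site of $Y$ is examined shows that all sites of $Y$ are examined and
fail with probability at most $10^{-4|Y|}$.

Suppose the exploration stops. Then the examined sites form a finite set
containing $0$. Every examined site with an unexamined neighbour has failed,
since that neighbour never became ready. The outer boundary of the component
of $0$ in this set is a circuit of the dual lattice around $0$ (see \cite[\S
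1.4]{Gri}), and all sites bordering it from the inside have failed. A circuit
of length $\ell$ determines at least $\ell/4$ such sites, and at most
$\ell3^\ell$ circuits of length $\ell$ surround $0$. Hence the exploration
stops with probability at most
\[
\sum_{\ell\ge1}\ell\,3^\ell\,10^{-\ell}=\frac{30}{49}<1.
\]

Finally, if $v$ is ready for $\eta$ then some path from $\Lambda_m$ to $nM_v$
uses only edges of $\eta$ and edges in $nQ_v$. So $\eta$ itself connects
$\Lambda_m$ to a vertex within distance $1$ of $nQ_v$. If the exploration
never stops, this happens for infinitely many $v$, and some vertex of
$\Lambda_m$ belongs to an infinite cluster of revealed open edges. All
revealed edges belong to $\ZZ^2\times[-n,n]^{d-2}$, so the theorem is proved.
\end{proof}

\section{Miscellanea}\label{sec:misc}

\subsection{The order of the parameters}
In lemma \ref{lem:step} and the proof of the theorem, the choices are made in
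the order $\eps$, $\delta$, $k$, $m$, $R$, $n$, $p'$. A smaller $\delta$ calls
for more corridors, hence thinner ones, and lemma \ref{lem:max} pays for this
only with larger $m$ and $n$. Since $\delta$ depends on neither, there is no
circularity. The same independence of $\delta$ from the geometry is what makes
the stopping times of \cite{KN} work.

\subsection{How much of the conjecture is used}
Conjecture \ref{conj:glue} is invoked only in the last paragraph of the proof
of lemma \ref{lem:boxes}, and no relation between $\gamma$ and $\eps$ is
needed. In our applications of that lemma all edge probabilities are $0$, $p$
or $1$. After deleting and contracting edges, we therefore need the conjecture
only for finite multigraphs with the constant probability $p$, as in
\cite{KN}.

\end{document}
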